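\documentclass[oneside,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\gg{\mathfrak{g}}
\def\gh{\mathfrak{h}}
\def\gn{\mathfrak{n}}
\def\gv{\mathfrak{v}}
\def\gz{\mathfrak{z}}
\def\gsp{\mathfrak{sp}}
\def\gsl{\mathfrak{sl}}
\def\gso{\mathfrak{so}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\Im{{\rm Im}\,}
\def\tr{{\rm tr}\,}
\def\diag{{\rm diag}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Real Forms of Commutative Nilmanifolds with Given Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
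Wolf and Chen base their classification of weakly symmetric
pseudo--Riemannian nilmanifolds on a uniqueness theorem: a real form $G/H$
of a commutative Riemannian nilmanifold is determined by $H$. Here we show
that the theorem is false as stated, for three independent reasons, and we
prove it under the three corresponding restrictions. The isomorphism comes
from the explicit formula in Hilbert's Theorem 90, and it respects the bracket
because a binary quadratic form with three zeros vanishes. We also correct
the criterion for extending involutions. In the last two sections we apply
these results to the lists of Vinberg and Yakimova, where uniqueness fails
for just one series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Selberg's weakly symmetric spaces \cite{S1956} include many nilmanifolds.
These are commutative spaces, and their structure and classification are
described in \cite[Chapters 13 and 15]{W2007}. Wolf and Chen \cite{WC}
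obtained pseudo--Riemannian examples by complexifying them and passing to
other real forms.

Throughout, $G_r=N_r\rtimes H_r$, where $N_r$ is a connected, simply
connected nilpotent Lie group and $H_r$ is compact and connected. We assume
that $G_r/H_r$ is \emph{commutative}: the $H_r$--invariants in the enveloping
algebra of $\gn_r$ commute with one another. Write
$\gg_\C=\gn_\C\rtimes\gh_\C$ for the complexified Lie algebra and $\kappa$ for
its conjugation over $\gg_r$.

\begin{definition}\label{form}{\rm
Let $\tau$ be an antilinear involutive automorphism of $\gg_\C$ preserving
$\gn_\C$ and $\gh_\C$, with fixed algebra $\gg=\gn\rtimes\gh$. Let $G$ be the
connected, simply connected group of $\gg$, and $H$ the analytic subgroup for
$\gh$. We call $G/H$ a {\bf real form} of $G_r/H_r$, with {\bf isotropy
algebra} $\gh\subset\gh_\C$.}\hfill$\diamondsuit$
\end{definition}

An involution $\sigma$ of $G_r$ preserving $N_r$ and $H_r$ gives the real
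form with $\tau=\sigma\kappa$. Its isotropy algebra is
$\gh_\theta=\gh_r^++\sqrt{-1}\,\gh_r^-$, where $\gh_r^\pm$ are the eigenspaces
of $\theta=\sigma|_{H_r}$.

The theorem underlying the classification in \cite{WC} is its Theorem 2.4.
(Numbers refer to the arXiv version.) It asserts that two real forms with
$H'\cong H''$ have $G'\cong G''$. The abstract of \cite{WC} expresses this by
saying that involutive extensions of the same $\theta$ give isometric spaces.
\emph{Both statements are false, so we cannot prove the theorem as printed.}
We prove that $G'\cong G''$ under the following conditions. Here the
$\gv_{r,i}$ are the irreducible summands of an $H_r$--invariant complement to
the center of $\gn_r$.
\begin{itemize}
\item[(i)] The isotropy algebras are the same subalgebra $\gh$ of $\gh_\C$,
as they are for two extensions of one $\theta$.
\item[(ii)] The sum of the spaces $[\gv_{r,i},\gv_{r,i}]$ is direct.
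\item[(iii)] Whenever $H_r$ acts on $\gv_{r,i}$ as $Sp(n)$ on $\H^n$, and
$\gh$ acts on its complexification as $\gsp(n;\R)$, the space $\gv_{r,i}$
generates the quaternionic Heisenberg algebra $\H^n+\Im\H$.
\end{itemize}
None of the three can be dropped. Without (ii), the groups $G'$ and $G''$ are
still quotients of one group by subgroups of the center of its nilpotent
factor. Under (i) alone, the isotropy representations are still equivalent.

The closest earlier work is \cite{WC}; we know of no other proof or correction
of its theorem. The argument there uses de Siebenthal's conjugacy theorem for
disconnected compact groups in order to make two involutions commute. Our
uniqueness proof needs no conjugacy theorem. We keep from \cite{WC} the plan
of working on each summand of Vinberg's decomposition
(\cite{V2001}, \cite{V2003}). Describing a $2$--step algebra by the kernel of
its bracket goes back to Gauger \cite{G1973}, and Galois descent is applied
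to other nilpotent Lie algebras in \cite{DW} and \cite{BDG}. Our main tool is
the classical averaging argument for Hilbert's Theorem 90
\cite[Chapter X, \S1]{Se1979}, which here gives the Noether--Deuring theorem
for $\C/\R$. By a \emph{real structure} on a complex $\gh$--module we mean an
antilinear involution commuting with $\gh$.

\begin{proposition}\label{h90}
Let $\tau'$ and $\tau''$ be real structures on a finite dimensional complex
$\gh$--module, and let $\nu=\tau''\tau'$. For all but finitely many
$\lambda$ on the unit circle, $u=\lambda+\overline\lambda\nu$ is a module
automorphism such that $u\tau'=\tau''u$.
\end{proposition}

\begin{proof}
Both $u\tau'$ and $\tau''u$ equal $\lambda\tau'+\overline\lambda\tau''$. The
map $u$ commutes with $\gh$, and it is invertible unless $-\lambda^2$ is an
eigenvalue of $\nu$.
\end{proof}

In Section \ref{sec2} we prove the uniqueness theorem, and then the criterion
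for extending an involution. No classification is used there, and (iii) is
replaced by an intrinsic condition.

Section \ref{sec3} contains the counterexamples.

In Section \ref{sec4} we use Vinberg's list to pass from the intrinsic
condition to (iii), and we describe the real forms of the maximal irreducible
spaces. Section \ref{sec5} treats Yakimova's list. We do not recompute the
tables of signatures in \cite{WC}.

\section{Reduction to Linear Algebra}\label{sec2}

Commutativity implies that $[\gn_r,\gn_r]$ lies in the center $\gz_r$ of
$\gn_r$ \cite[Theorem 2.4]{BJR1990}. Choose an $H_r$--invariant complement
$\gv_r=\gv_{r,1}\oplus\dots\oplus\gv_{r,m}$ to $\gz_r$, with irreducible
summands. The following lemma is Vinberg's; we include a proof.

\begin{lemma}\label{summands}
For $i\ne j$, the spaces $\gv_{r,i}$ and $\gv_{r,j}$ commute and are
inequivalent as $H_r$--modules.
\end{lemma}

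\begin{proof}
Fix an invariant inner product. Let $\{X_k\}$ and $\{Y_\ell\}$ be orthonormal
bases of two invariant subspaces of $\gv_r$ with zero intersection. The
invariants $\sum X_k^2$ and $\sum Y_\ell^2$ commute. The cubic symbol of
their commutator is $4\sum X_kY_\ell[X_k,Y_\ell]$, so every $[X_k,Y_\ell]=0$.
In particular $[\gv_{r,i},\gv_{r,j}]=0$. If $f:\gv_{r,i}\to\gv_{r,j}$ were an
equivalence, we could apply this to $\gv_{r,i}$ and the graph of $f$. Then
$[x,y]=[x,y+fy]=0$ on $\gv_{r,i}$, and $\gv_{r,i}$ would be central.
\end{proof}

Put $Z=[\gn_\C,\gn_\C]$, $V_0=\gz_\C/Z$ and
$V=\gn_\C/\gz_\C=V_1\oplus\dots\oplus V_m$, where $V_i=(\gv_{r,i})_\C$. Let
$K$ be the kernel of the bracket $\Lambda^2V\to Z$. We say that a map of $V$
\emph{preserves} $K$ if its exterior square does. For any real form, $\gn$ is
a completely reducible $\gh$--module, because $\gn_\C$ is. Choosing invariant
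complements gives an $\gh$--equivariant isomorphism of Lie algebras
\begin{equation}\label{model}
\gn\cong V_0^\tau\oplus V^\tau\oplus(\Lambda^2V/K)^\tau ,
\end{equation}
where the only nonzero brackets are $[x,y]=x\wedge y+K$ for $x,y\in V^\tau$.
Conversely, given a real form $\gh$ of $\gh_\C$, any real structures on $V_0$
and $V$, the second preserving $K$, define a real form by (\ref{model}).

By Lemma \ref{summands}, each $V_i$ $(i\geqq1)$ is the sum of all submodules
of $V$ equivalent to a certain irreducible module or to its dual. Complex
conjugation of $\gh$--modules commutes with duality, so $\tau$ permutes these
$V_i$. Hence $\tau$ preserves
$$
\widetilde K=\sum_iK_i+\sum_{i<j}V_i\wedge V_j\ \subset\ K,
\qquad\text{where } K_i=K\cap\Lambda^2V_i .
$$
Replacing $K$ by $\widetilde K$ in (\ref{model}) defines a central extension
$\widetilde\gn$ of $\gn$. Put $\widetilde\gg=\widetilde\gn\rtimes\gh$.

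\begin{definition}\label{defs}{\rm
The space $G_r/H_r$ is {\bf split} if $K=\widetilde K$; this is condition
(ii). A summand $V_i$ of $V$ is {\bf full} if all its module endomorphisms
preserve $K_i$. It is {\bf exceptional} for $\tau$ if it is not full,
$\tau V_i=V_i$, and the real $\gh$--module $V_i^\tau$ is reducible.}
\hfill$\diamondsuit$
\end{definition}

\begin{theorem}\label{unique}
Let $G'/H'$ and $G''/H''$ be real forms of a commutative nilmanifold, given by
$\tau'$ and $\tau''$, with the same isotropy algebra $\gh$. Suppose that no
summand is exceptional for $\tau'$. Then there is an isomorphism
$\widetilde\gg'\to\widetilde\gg''$ equal to the identity on $\gh$. In
particular, if $G_r/H_r$ is split then $(G',H')\cong(G'',H'')$.
\end{theorem}

\begin{proof}
By (\ref{model}) it suffices to find module automorphisms $u$ of $V_0$ and of
each $V_i$, the latter preserving $K_i$, such that $u\tau'=\tau''u$. On $V_0$
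use Proposition \ref{h90}. On $V$, the map $\nu=\tau''\tau'$ commutes with
$\gh$ and preserves $K$, so it preserves every $V_i$ and $K_i$. If $\tau'$
interchanges two summands, take $u=1$ on one and $u=\nu$ on the other.

Now let $\tau'V_i=V_i$. Restrict everything to $V_i$ and take
$u=\lambda+\overline\lambda\nu$ from Proposition \ref{h90}. We must show that
$u$ preserves $K_i$, and we may assume that $\nu$ is not scalar. The commuting
algebra of $V_i$ is the complexification of $\R$, $\C$ or $\H$, so $\nu$
satisfies a quadratic equation. Thus $\nu^{-1}$ lies in the pencil
$\{s+t\nu\}$. The condition that $s+t\nu$ preserve $K_i$ is a system of
homogeneous quadratic equations in $(s,t)$, satisfied by $1$, $\nu$ and
$\nu^{-1}$. If $\nu^2$ is not scalar, these are three distinct points of the
projective line, so the equations hold identically.

In the remaining case $\nu$ has two eigenvalues $\pm c$. As
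$\tau'\nu\tau'=\nu^{-1}$, the map $\tau'$ carries the $c$--eigenspace to the
$\overline c^{\,-1}$--eigenspace. Since $\overline c^{\,-1}\ne-c$, it
preserves the $c$--eigenspace. So $V_i^{\tau'}$ is reducible. By hypothesis
$V_i$ is then full, and again $u$ preserves $K_i$.
\end{proof}

We turn to existence. The next theorem replaces
\cite[Proposition 1.2 and Theorem 2.5]{WC}. Its proof adapts the standard
construction of commuting conjugations
\cite[Chapter III, Theorem 7.1]{H1978}.

\begin{theorem}\label{exist}
Let $G_r/H_r$ be split and let $\theta$ be an involution of $H_r$. Then
$\theta$ extends to an involution of $G_r$ preserving $N_r$ if and only if the
$\gh_\theta$--modules $V_0$ and $V$ have real structures, the second
preserving $K$. Up to isomorphism, every real form with isotropy algebra
$\gh_\theta$ comes from such an extension.
\end{theorem}

\begin{proof}
An extension $\sigma$ gives the real structures $\sigma\kappa$. Conversely,
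let $\tau$ denote the given real structures on $V_0\oplus V$. Let $B$ be the
complex bilinear extension of an $H_r$--invariant inner product on
$(V_0\oplus V)^\kappa$ with $V_0\perp V$. For all but finitely many $\lambda$
on the unit circle, the invariant symmetric form
\begin{equation}\label{metric}
B_\lambda(x,y)=\lambda B(x,y)+\overline{\lambda B(\tau x,\tau y)}
\end{equation}
is nondegenerate. Write $B_\lambda(x,y)=B(Ax,y)$, and let $a$ be a square root
of $A$ that is a polynomial in $A$. Then $B_\lambda(x,y)=B(ax,ay)$, and $a$ is
a module automorphism of $V_0$ and of $V$. The invariant symmetric forms on
$\gv_{r,i}$ are proportional, so $a$ is scalar on each $V_i$ $(i\geqq 1)$.
Thus $a$ preserves $K=\widetilde K$. Replacing $\tau$ by $a\tau a^{-1}$, we
may assume $B(\tau x,\tau y)=\overline{B(x,y)}$.

Now $s=\tau\kappa$ is self--adjoint for the positive definite Hermitian form
$B(x,\kappa y)$. It satisfies $\kappa s\kappa=s^{-1}$, and
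$s\xi s^{-1}=\theta\xi$ for $\xi\in\gh_r$. Let $p$ be the positive fourth root
of $s^2$. Then $p$ is a polynomial in $s^2$ and $\Lambda^2p$ is a polynomial
in $\Lambda^2(s^2)$. So $p$ commutes with $\gh_r$ and preserves $V_0$, $V$
and $K$. Also $\kappa p\kappa=p^{-1}$. Hence $\sigma=sp^{-2}$ is an involution
that commutes with $\kappa$, preserves $K$ and satisfies
$\sigma\xi\sigma^{-1}=\theta\xi$. By (\ref{model}) for $\gn_r$, it defines an
involutive extension of $\theta$. Finally $p^{-1}\tau p=\sigma\kappa$, so
$\tau$ and $\sigma\kappa$ give isomorphic real forms.
\end{proof}

\begin{corollary}\label{isom}
Every real form of a commutative nilmanifold has an invariant
pseudo--Riemannian metric. Its isotropy representation, and hence the set of
signatures of such metrics, depends only on the subalgebra
$\gh\subset\gh_\C$. If $(G',H')\cong(G'',H'')$, then every invariant metric
on $G'/H'$ is isometric to an invariant metric on $G''/H''$.
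\end{corollary}

\begin{proof}
Formula (\ref{metric}), applied to $\gn_\C$, gives a nondegenerate invariant
form that is real on $\gn$. The second assertion is Proposition \ref{h90} for
$\gn_\C$. For the third, transport the metric by the isomorphism.
\end{proof}

\section{Nilmanifolds of Heisenberg Type: Counterexamples}\label{sec3}

Each of the first three examples satisfies two of the conditions (i), (ii),
(iii), and has $H'\cong H''$ but $G'\not\cong G''$.

\begin{example}\label{ex-split}{\rm
\emph{Condition {\rm (ii)} is needed.} Let $\gn_\pm=\H^2+\Im\H$ with
$[x,y]=\Im(\overline{x_1}y_1\pm\overline{x_2}y_2)$. These are two of Kaplan's
algebras \cite{K1981}, and their weak symmetry is known \cite{BRV1998}. Let
$\gn_r=\gn_+$, and let $H_r=Sp(1)^3$ act by
$$
(a_1,a_2,q):(x_1,x_2,z)\mapsto
(a_1x_1\overline q,\ a_2x_2\overline q,\ qz\overline q).
$$
Choosing first $q$ and then $a_1,a_2$, we can send any given vector to its
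negative. So $G_r/H_r$ is weakly symmetric and commutative.

The identity of $H_r$ extends to the involutions $\sigma'=1$ and
$\sigma'':(x_1,x_2,z)\mapsto(x_1,-x_2,z)$. They give $\gn'=\gn_+$ and
$\gn''\cong\gn_-$. Now $\gn_-$ has the abelian subalgebra $\{(x,x,z)\}$, of
dimension $7$. An abelian subalgebra of $\gn_+$ projects to a real subspace of
$\H^2$ on which the quaternionic Hermitian form is real. An orthonormal basis
of that subspace is orthonormal over $\H$, so the subalgebra has dimension at
most $2+3$. Thus the nilradicals of $G'$ and $G''$ are not isomorphic.

Isometric Riemannian nilmanifolds have isomorphic nilpotent groups
(\cite{W1963}, \cite{Wi1982}). So no invariant Riemannian metric on $G'/H'$ is
isometric to an invariant metric on $G''/H''$.}\hfill$\diamondsuit$
\end{example}

\begin{example}\label{ex-sp}{\rm
\emph{Condition {\rm (iii)} is needed.} Let $H_r=Sp(n)$ act on columns
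$\gv_r=\H^n$. The skew map $\beta(x,y)=x\qi y^*-y\qi x^*$ takes values in the
Hermitian matrices; let $\beta_0$ be its trace free part. Consider the brackets
$$
\text{(a)}\quad[x,y]=\tr\beta(x,y),\qquad\qquad
\text{(b)}\quad[x,y]=(\beta_0(x,y),\,\Im x^*y),\quad n\geqq2 .
$$
The first gives the Heisenberg algebra of dimension $4n+1$, and the second is
Case 9 of Vinberg's list (see Section \ref{sec4}). Both spaces are commutative
and irreducible.

Let $\theta(h)=\qi h\qi^{-1}$, so that $\gh_\theta\cong\gsp(n;\R)$. The
involutions $\sigma'x=\qi x\qi$ and $\sigma''x=\qi x\qj$ transform $\beta$
into $\pm\qi\beta\qi^{-1}$, and they conjugate $x^*y$ by $\qi$ or $\qj$. So
both give extensions of $\theta$, for either bracket.

Here $V=\C^{2n}\otimes\C^2$, and its proper nonzero submodules are the spaces
$\C^{2n}\otimes e$. By Schur's Lemma, each of $\tr\beta$ and $\beta_0$ is the
tensor product of a skew map on $\C^{2n}$ with a nonzero symmetric form on
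$\C^2$. That form is invariant under right multiplication by $e^{\qi t}$, so
its null lines are the two eigenlines of this circle group. Hence the only
nonzero submodules on which $\tr\beta$, or $\beta_0$, vanishes are the
eigenspaces $W_\pm$ of $R:x\mapsto x\qi$.

Now $\kappa$ interchanges $W_\pm$, while $\sigma'$ commutes with $R$ and
$\sigma''$ anticommutes with $R$. So $\tau'$ interchanges $W_\pm$ and $\tau''$
preserves them. Consequently $\gn''/\gz''$ has a nonzero $\gg''$--submodule
whose brackets are zero in case (a), and central in $\gg''$ in case (b), while
$\gn'/\gz'$ has no such submodule. Thus
$\gg'\not\cong\gg''$.}\hfill$\diamondsuit$
\end{example}

\begin{example}\label{ex-abstract}{\rm
\emph{Condition {\rm (i)} is needed.} Let $H_r=Sp(2)\times Sp(2)$ act on
$\gv_r=\H^{2\times2}$ by $x\mapsto axb^*$, with
$[x,y]=xy^*-yx^*\in\gsp(2)$. This is Case 18 of Vinberg's list. Let
$\varepsilon=\diag(1,-1)$. Conjugation by $(\varepsilon,1)$ and by
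$(1,\varepsilon)$ gives real forms with
$$
\gh'=\gsp(1,1)\oplus\gsp(2)\ \cong\ \gsp(2)\oplus\gsp(1,1)=\gh''.
$$
But $\gg'$ acts on the center of its nilradical through $\gsp(1,1)$, and
$\gg''$ through $\gsp(2)$. So $\gg'\not\cong\gg''$.

As only the first factor acts on $\gz_r$, the interchange of the two factors
extends to no automorphism of $G_r$. This contradicts the first part of
\cite[Theorem 2.5]{WC}.}\hfill$\diamondsuit$
\end{example}

\begin{remark}{\rm
The proof of \cite[Theorem 2.4]{WC} treats $(\sigma')^{-1}\sigma''$ as an
involution commuting with $H_r$, and then joins isomorphisms defined on the
separate summands. In Example \ref{ex-abstract} that map does not commute with
$H_r$. In Example \ref{ex-sp} its square on $\gv_r$ is $-1$. In Example
\ref{ex-split} the separate isomorphisms disagree on the
center.}\hfill$\diamondsuit$
\end{remark}

\begin{example}{\rm
\emph{Theorem {\rm \ref{exist}} also needs {\rm (ii)}.} Let
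$H_r=U(1)\times U(1)$ act on the Heisenberg algebra $\C^2+\Im\C$, and let
$\theta(a,b)=(a,\overline b)$. An extension of $\theta$ would be linear on the
first copy of $\C$ and antilinear on the second. It would therefore act on the
center by a scalar that is both positive and negative. Nevertheless
$\gh_\theta$ is the isotropy algebra of a real form: take $\tau=\kappa$ on
$V_1$ and $\tau=\sqrt{-1}\,\rho\kappa$ on $V_2$, where $\rho$ is a reflection
of $\gv_{r,2}$.}\hfill$\diamondsuit$
\end{example}

\section{Irreducible Summands: Classification}\label{sec4}

The space $G_r/H_r$ is \emph{irreducible} if $V_0=0$ and $m=1$. Vinberg's
classification (\cite{V2001}, \cite{V2003}, with a correction in \cite{Y2006})
says that, with $H_r$ replaced by its image in $GL(\gv_r)$, every irreducible
commutative nilmanifold comes from a list of maximal ones by factoring out an
invariant subspace of $\gz_r$. See \cite[Section 13.4A]{W2007}. We number the
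23 cases as in \cite[Table 5.1]{WC}. They fall into four groups.
\begin{itemize}
\item[(A)] In Cases 1 $(n\geqq3)$, 2, 3, 17 and 18, the commuting algebra of
$H_r$ on $\gv_r$ is $\R$.
\item[(B)] In Cases 5 and 6 with $H_r=SU(n)$, $n\geqq3$, we have $\gv_r=\C^n$,
and $\gz_r$ is $\Lambda^2\C^n\oplus\R$ or $\Lambda^2\C^n$.
\item[(C)] In Case 9 with $H_r=Sp(n)$ we have $\gv_r=\H^n$. For $n=1$ this is
also Case 5 with $H_r=SU(2)$.
\item[(D)] In all other cases the commuting algebra is $\C$, and its unit
scalars either belong to $H_r$ or leave the bracket unchanged.
\end{itemize}

\begin{lemma}\label{full}
If a summand $V_i$ for a commutative nilmanifold is not full, then $H_r$ acts
on $\gv_{r,i}$ as $SU(4)$ on $\C^4$ or as $Sp(n)$ on $\H^n$. In the second
case $\gv_{r,i}$ does not generate the quaternionic Heisenberg algebra.
\end{lemma}

\begin{proof}
The subalgebra $\gn_{r,i}=\gv_{r,i}+[\gv_{r,i},\gv_{r,i}]$ defines an
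irreducible commutative nilmanifold, so the list applies to it. Preservation
of $K_i$ is a homogeneous polynomial condition. Thus $V_i$ is full as soon as
the unit elements of the real commuting algebra extend to automorphisms of
$\gn_{r,i}$.

This is clear for every quotient in (A) and (D). In (B) with $n\ne4$, the
module $\Lambda^2\C^n$ is not self--dual, so it is irreducible over $\R$.
Every invariant subspace of $\gz_r$ is then a sum of the displayed summands,
and so is stable under the unit scalars. Finally, $x\mapsto xq$ transforms
$\Im x^*y$ into $\overline q(\Im x^*y)q$, so the quaternionic Heisenberg
algebra gives a full summand.
\end{proof}

We can now prove the statement made in the Introduction.

\begin{theorem}\label{main}
Let $G'/H'$ and $G''/H''$ be real forms of a commutative nilmanifold. If
{\rm (i)} and {\rm (iii)} hold, then
$(\widetilde\gg',\gh)\cong(\widetilde\gg'',\gh)$. If {\rm (ii)} also holds,
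then $(G',H')\cong(G'',H'')$, and the two spaces carry the same invariant
metrics up to isometry.
\end{theorem}

\begin{proof}
An exceptional $V_i$ has an irreducible submodule $W$ stable under $\tau'$.
By Lemma \ref{full}, $\gh$ acts on $W^{\tau'}$ as $\gsp(n;\R)$ or as
$\gsl(4;\R)$, and (iii) excludes the first possibility. So $V_i=W\oplus W^*$
with $W=\C^4$. The proof of Theorem \ref{unique} applies to this summand
unless $\nu=(c,-c)$ on $W\oplus W^*$.

In that event let $\xi=\diag(1,1,1,-3)$ in the ideal $\gsl(4;\R)$ of $\gh$,
and let $\gamma=\exp(\frac\pi4\sqrt{-1}\,{\rm ad}\,\xi)$. Then $\gamma^2$ is
the identity on $\gh_\C$ and is $(\sqrt{-1},-\sqrt{-1})$ on $W\oplus W^*$.
Replace $\tau'$ by $\gamma\tau'\gamma^{-1}=\tau'\gamma^{-2}$. This gives an
isomorphic real form with the same isotropy algebra, and it makes $\nu$ scalar
on $V_i$. By Lemma \ref{summands}, different exceptional summands belong to
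different simple ideals of $\gh$, so we can treat them one at a time. The
proof of Theorem \ref{unique} then applies to every summand, and Corollary
\ref{isom} gives the assertion on metrics.
\end{proof}

For the maximal irreducible spaces, existence and uniqueness combine into one
rule.

\begin{corollary}\label{vinberg}
Let $G_r/H_r$ be an entry of Vinberg's list. An involution $\theta$ of $H_r$
extends to an involution of $G_r$ if and only if $V$ and $Z$ are
complexifications of real $\gh_\theta$--modules. There is then exactly one
real form with isotropy algebra $\gh_\theta$, up to isomorphism, except that
there are two in Case {\rm 9} when $\gh_\theta\cong\gsp(n;\R)$ and $n\geqq2$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. Outside (C), the modules $K$ and $Z$ have
no common constituent, as we now check.

\underline{Cases 8, 17, 18, 20, 22, and those with $\dim Z=1$.} The bracket
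identifies $Z$ with the whole space of vectors in $\Lambda^2V$ fixed by the
kernel of the action of $H_r$ on $Z$.

\underline{Cases 1, 2, 3, 5 and 6.} Here $K$ is, respectively, $0$,
$\gso(7;\C)$, $\gg_{2,\C}$, $\gsl(n;\C)$ and $\mathfrak{gl}(n;\C)$.

\underline{Case 9 with a $U(1)$ factor, and Case 12.} Write $V=W\oplus W^*$.
In Case 9, $K$ is the sum of $\gsp(n;\C)$ and the trace free parts of
$\Lambda^2W$ and $\Lambda^2W^*$. In Case 12, it is the sum of $\Lambda^2W$,
$\Lambda^2W^*$ and irreducible modules of dimensions $21$ and $35$. The
summands from $\Lambda^2W$ and $\Lambda^2W^*$ are nontrivial for both factors
of $H_r$, and no constituent of $Z$ has that property.

Now let $\tau$ be any real structure on $V$. If $Z$ also has a real structure,
then $\tau K$ has no constituent in common with $Z$. So $\tau K\subset K$, and
Theorem \ref{exist} gives the extension. In (C), every involution is conjugate
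to the inner automorphism defined by $\diag(\pm1,\dots,\pm1)$ or by $\qi$. The
former extends as an inner involution, and the latter extends by Example
\ref{ex-sp}, whose formulas also apply for $n=1$.

Theorem \ref{main} gives uniqueness except in the situation of Example
\ref{ex-sp}(b). There, by Theorem \ref{exist}, every real form comes from an
involution $x\mapsto\qi xq$ with $q^2=-1$. It must permute $W_\pm$, so
$q=\pm\qi$ or $q\perp\qi$. Multiplication by $\sqrt{-1}$ on $V$ identifies the
real forms for $q$ and $-q$. The involutions with $q\perp\qi$ are conjugate
under the automorphisms $x\mapsto xe^{\qi t}$. That leaves just the two forms
of the example.
\end{proof}

\begin{remark}{\rm
Corollary \ref{vinberg} changes some entries of \cite[Table 5.2]{WC}. For
instance, the two spaces with isotropy algebra $\gsp(n;\R)$ must be added to
Case 9. The groups $Spin(6,1)$ and $Spin(5,2)$ must be removed from Case 2,
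because their spin modules are quaternionic and so have no real
structure.}\hfill$\diamondsuit$
\end{remark}

\section{The Indecomposable Spaces}\label{sec5}

The remaining spaces treated in \cite{WC} come from Yakimova's list
\cite{Y2006} of maximal, indecomposable, principal, $Sp(1)$--saturated
commutative nilmanifolds, with $\gn_r$ nonabelian and $\gn_r/[\gn_r,\gn_r]$
reducible. We number them as in \cite[Table 6.1]{WC}. For these spaces
condition (i) is enough.

\begin{corollary}\label{yakimova}
Let $G_r/H_r$ be an entry of Yakimova's list. Then Theorem {\rm \ref{exist}}
decides which involutions of $H_r$ extend to involutions of $G_r$. Two
involutive extensions of the same involution give isomorphic pairs $(G,H)$,
and so the same pseudo--Riemannian nilmanifolds up to isometry.
\end{corollary}

\begin{proof}
In every entry, $\gn_r$ is the direct sum of the algebras $\gn_{r,i}$ and an
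abelian algebra, so (ii) holds. The image of $H_r$ on some $\gv_{r,i}$ is
$Sp(n)$ only in Cases 11 and 12. There $\gn_{r,i}$ is the quaternionic
Heisenberg algebra, so (iii) holds. Apply Theorems \ref{exist} and \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJR1990} C. Benson, J. Jenkins and G. Ratcliff, \emph{On Gelfand
pairs associated with solvable Lie groups}, Trans. Amer. Math. Soc. {\bf 321}
(1990), 85--116.

\bibitem{BRV1998} J. Berndt, F. Ricci and L. Vanhecke, \emph{Weakly symmetric
groups of Heisenberg type}, Differential Geom. Appl. {\bf 8} (1998), 275--284.

\bibitem{BDG} M. Borovoi, B. A. Dina and W. A. de Graaf, \emph{Real
non-degenerate two-step nilpotent Lie algebras of dimension eight},
arXiv:2308.11413.

\bibitem{DW} J. Der\'e and T. Witdouck, \emph{Classification of $K$-forms in
nilpotent Lie algebras associated to graphs}, arXiv:2201.13385.

\bibitem{G1973} M. A. Gauger, \emph{On the classification of metabelian Lie
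algebras}, Trans. Amer. Math. Soc. {\bf 179} (1973), 293--329.

\bibitem{H1978} S. Helgason, \emph{Differential Geometry, Lie Groups, and
Symmetric Spaces}, Academic Press, 1978.

\bibitem{K1981} A. Kaplan, \emph{Riemannian nilmanifolds attached to Clifford
modules}, Geom. Dedicata {\bf 11} (1981), 127--136.

\bibitem{S1956} A. Selberg, \emph{Harmonic analysis and discontinuous groups
in weakly symmetric Riemannian spaces with applications to Dirichlet series},
J. Indian Math. Soc. {\bf 20} (1956), 47--87.

\bibitem{Se1979} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Math.
{\bf 67}, Springer, 1979.

\bibitem{V2001} E. B. Vinberg, \emph{Commutative homogeneous spaces and
co-isotropic symplectic actions}, Russian Math. Surveys {\bf 56} (2001), 1--60.

\bibitem{V2003} E. B. Vinberg, \emph{Commutative homogeneous spaces of
Heisenberg type}, Trans. Moscow Math. Soc. {\bf 64} (2003), 45--78.

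\bibitem{Wi1982} E. N. Wilson, \emph{Isometry groups on homogeneous
nilmanifolds}, Geom. Dedicata {\bf 12} (1982), 337--346.

\bibitem{W1963} J. A. Wolf, \emph{On locally symmetric spaces of non-negative
curvature and certain other locally homogeneous spaces}, Comment. Math. Helv.
{\bf 37} (1963), 265--295.

\bibitem{W2007} J. A. Wolf, \emph{Harmonic Analysis on Commutative Spaces},
Math. Surveys and Monographs {\bf 142}, Amer. Math. Soc., 2007.

\bibitem{WC} J. A. Wolf and Z. Chen, \emph{Weakly symmetric pseudo--Riemannian
nilmanifolds}, J. Differential Geom. {\bf 121} (2022), 541--572;
arXiv:1806.07847.

\bibitem{Y2006} O. Yakimova, \emph{Principal Gelfand pairs}, Transform. Groups
{\bf 11} (2006), 305--335.

\end{thebibliography}

\end{document}
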